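\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Principal $2$-blocks with dihedral defect groups]
{A short proof of the splendid classification of principal $2$-blocks
with dihedral defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koshitani and Lassueur classified the principal $2$-blocks with dihedral
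defect groups of order at least $8$ up to splendid Morita equivalence.
We prove their theorem without Brauer indecomposability, gluing or stable
equivalences. The starting point is an elementary fact: if $G$ and $G'$
have the same fusion system on a common Sylow $p$-subgroup $P$, then the
Scott bimodule $\Sc(G\times G',\Delta P)$ takes the trivial module to the
trivial module. The permutation module on the projective line then handles
all four infinite families at once.
\end{abstract}

\maketitle

\section{Introduction}

This note is about \emph{splendid Morita equivalences} between principal
blocks, that is, Morita equivalences induced by $p$-permutation bimodules.

Puig's Finiteness Conjecture (see \cite[\S38]{The95}) predicts that the
blocks with a given defect group form finitely many classes under such
equivalences. It holds for cyclic defect groups \cite{Lin96b} and for
Klein-four defect groups \cite{CEKL11}. For principal blocks with larger
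dihedral defect groups it follows from the next theorem, of which we give a
new proof.

\begin{Theorem}[{Koshitani--Lassueur \cite[Theorem 1.1]{KL20}}]\label{main}
Let $k$ be an algebraically closed field of characteristic $2$ and let
$n\geq3$. Every principal block with defect group $D_{2^n}$ is splendidly
Morita equivalent to a block from exactly one item of the following list, in
which $q$ is an odd prime power:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $kD_{2^n}$;
\item $B_0(k\mathfrak A_7)$, if $n=3$;
\item $B_0(k\PSL_2(q))$ with $(q-1)_2=2^n$;
\item $B_0(k\PSL_2(q))$ with $(q+1)_2=2^n$;
\item $B_0(k\PGL_2(q))$ with $2(q-1)_2=2^n$;
\item $B_0(k\PGL_2(q))$ with $2(q+1)_2=2^n$.
\end{enumerate}
Within each of {\rm(3)--(6)}, all choices of $q$ give splendidly Morita
equivalent blocks. Two principal blocks with defect group $D_{2^n}$ are
splendidly Morita equivalent if and only if they are Morita equivalent.
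\end{Theorem}

Given the Gorenstein--Walter theorem, the difficulty is to compare two values
of~$q$. The proof in \cite{KL20} has three stages. The Scott module
$M=\Sc(G\times G',\Delta P)$ is shown to be Brauer indecomposable, by means
of \cite{IK17} and the Baer--Suzuki theorem. Local Morita equivalences are
then glued to a stable equivalence of Morita type. Lastly, Loewy series are
determined case by case in order to find the images of the simple modules, so
that Linckelmann's criterion \cite[Theorem~2.1]{Lin96a} applies. Gluing is
also used in the later work on semidihedral and wreathed defect groups
\cite{KLS20,KLS23}, and in the recent extension of Theorem~\ref{main} to
blocks of maximal defect \cite{KLTY26}.

We keep the bimodule $M$ but need none of these stages. Instead we begin with
the following result, valid in any characteristic $p>0$, whose proof is a
comparison of orbit sums.

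\begin{Theorem}\label{trivial}
Let $P$ be a common Sylow $p$-subgroup of the finite groups $G$ and $G'$.
If $\cF_P(G)=\cF_P(G')$, then
\[
 k_G\otimes_{kG}\Sc(G\times G',\Delta P)\cong k_{G'}.
\]
\end{Theorem}

The closest earlier statements known to us are Kunugi's lemma
\cite[Lemma~3.3]{KL20}, by which $k_{G'}$ is a direct summand of the
left-hand side, and \cite[Lemma~3.4(a)]{KL20}, which gives the isomorphism
once $M$ is known to induce a stable equivalence. Having the isomorphism at
the outset, we can use adjunction to show that $M$ matches the permutation
modules on the two projective lines. It therefore matches their hearts. These
are semisimple and contain all the non-trivial simple modules of the blocks,
and the Morita equivalence follows formally. The argument allows for field
automorphisms, so the Alperin--Dade theorem used in \cite[\S6]{KL20} is not
needed either.

The idea of following a Scott module through $M$ and then passing to its heart
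comes from \cite[\S5]{KL20}. Two short arguments taken from \cite{KL20} and
\cite{Lin96a} are credited where they occur and are given in full. Apart from
textbook material, we quote only the classical facts on dihedral Sylow
$2$-subgroups in \S\ref{dihedral}, on which \cite{KL20} relies as well.

Section~\ref{quoted} lists the quoted results. Section~\ref{scott} contains
the proof of Theorem~\ref{trivial} and three short lemmas. From these we derive
a criterion for Morita equivalence in Section~\ref{criterion}. Its hypotheses
are checked in Section~\ref{linear}, and Section~\ref{end} completes the proof
of Theorem~\ref{main}.

\section{Notation and background results}\label{quoted}

\subsection{Notation}
Groups are finite, $k$ is an algebraically closed field of characteristic
$p>0$, and modules are finite-dimensional right modules. We write $k_G$ for
the trivial module, $B_0(kG)$ for the principal block, and $\cF_P(G)$ for the
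fusion system of $G$ on a Sylow $p$-subgroup $P$. A $(kG,kG')$-bimodule is
regarded as a $k[G\times G']$-module by $m\cdot(g,g')=g^{-1}mg'$. If $P$ is a
subgroup of both groups and $\Delta P:=\{(u,u)\mid u\in P\}$, then
$k_{\Delta P}{\uparrow}^{G\times G'}=kG\otimes_{kP}kG'$. Duals and tensor
products of $p$-permutation bimodules are again such, so splendid Morita
equivalence is an equivalence relation.

\subsection{Scott modules and principal blocks}
The following facts are standard. See \cite{Bro85} or
\cite[Chapter~4, \S8]{NT89} for $p$-permutation modules, and
\cite[Chapter~5]{NT89} for blocks.

\begin{enumerate}[label={\rm(S\arabic*)}]
\item For $H\leq G$, exactly one summand in a decomposition of
$k_H{\uparrow}^G$ into indecomposables has a trivial quotient. This is the
Scott module $\Sc(G,H)$. It is self-dual and lies in $B_0(kG)$, and the spaces
of homomorphisms from it to $k_G$ and from $k_G$ to it are one-dimensional. If
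$Q$ is a Sylow $p$-subgroup of $H$, then $\Sc(G,H)\cong\Sc(G,Q)$ has vertex
$Q$. In particular $\Sc(G,1)$ is the projective cover of $k_G$, and
$\Sc(G,P)\cong k_G$ for a Sylow $p$-subgroup $P$ of~$G$.

\item The Green correspondent of an indecomposable $p$-permutation $kG$-module
$V$ with vertex $R$ is an indecomposable projective $k[N_G(R)/R]$-module,
inflated to $N_G(R)$. If $V$ lies in $B_0(kG)$, then its correspondent lies in
$B_0(kN_G(R))$. (This combines Brauer's Third Main Theorem with the
compatibility of the Green and Brauer correspondences.)

\item $O_{p'}(G)$ acts trivially on $B_0(kG)$, and inflation is a splendid
Morita equivalence between $B_0(k[G/O_{p'}(G)])$ and $B_0(kG)$. In particular,
if $G$ is $p$-nilpotent, then $k_G$ is the only simple $B_0(kG)$-module.
\end{enumerate}

\subsection{Groups with dihedral Sylow $2$-subgroups}\label{dihedral}
Let $p=2$ and $n\geq3$, and let $G$ have Sylow $2$-subgroup
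\[
 P=D_{2^n}=\langle s,t\mid s^{2^{n-1}}=t^2=1,\ tst=s^{-1}\rangle .
\]
Put $z:=s^{2^{n-2}}$, and let $c(G)$ be the number of conjugacy classes of
involutions of~$G$.

\begin{enumerate}[label={\rm(D\arabic*)}]
\item We have $c(G)=3$, $2$ or $1$ according as none, one or both of $t$ and
$st$ are conjugate to $z$. When $c(G)=2$ we always choose the generators so
that $t$ is conjugate to $z$. With this convention $\cF_P(G)$ depends only on
$c(G)$. See \cite[\S7.7]{Gor68} and \cite[Theorem~5.3]{CG12}.

\item The centraliser of every involution of $G$ is $2$-nilpotent. If
$c(G)=2$, then $B_0(kG)$ has exactly two simple modules. See
\cite[\S VII]{Bra66}.
\end{enumerate}

For odd $q$, the Sylow $2$-subgroups of $\PGL_2(q)$ are dihedral of order
$(q^2-1)_2\geq8$. The group $\PSL_2(q)$ has one class of involutions, and
$\PGL_2(q)$ has exactly one further class, which lies outside $\PSL_2(q)$.
Both groups are normal in $\PGaL_2(q)$. For $3\leq j\leq6$, we say that $G$
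has \emph{type $(j)$} if
\[
 L\leq G\leq\PGaL_2(q)\quad\text{with $|G:L|$ odd},
\]
where $L$ is a group $\PSL_2(q)$ or $\PGL_2(q)$ as in item $(j)$ of
Theorem~\ref{main}.

\begin{enumerate}[label={\rm(D\arabic*)},start=3]
\item (Gorenstein--Walter.) The group $G/O_{2'}(G)$ is isomorphic to $P$, to
$\mathfrak A_7$ (and then $n=3$), or to a group of one of the types (3)--(6).
See \cite{GW65}; for the odd index see also \cite[\S16.3]{Gor68} and
\cite[Chapter~6, (8.9)]{Suz86}.

\item Blocks from different items of Theorem~\ref{main} are not Morita
equivalent; see the tables in \cite{Erd90}. Indeed, the diagonal entries of
their Cartan matrices form the following distinct multisets, where
$m=2^{n-2}+1$:
\[
\begin{array}{c|c|c|c|c|c}
(1)&(2)&(3)&(4)&(5)&(6)\\ \hline
2^n&4,3,2&2^n,m,m&2,m,m&2^n,m&4,m
\end{array}
\]
\end{enumerate}

\section{Properties of the Scott bimodule}\label{scott}

In this section and the next, $p$ is arbitrary, and $G$ and $G'$ have a common
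Sylow $p$-subgroup $P$ with $\cF_P(G)=\cF_P(G')$. Put $B:=B_0(kG)$,
$B':=B_0(kG')$ and
\[
 M:=\Sc(G\times G',\Delta P),\qquad
 F:=-\otimes_{kG}M,\qquad F':=-\otimes_{kG'}M^*.
\]
By (S1), $M$ is a $(B,B')$-bimodule and $M^*\cong\Sc(G'\times G,\Delta P)$.
So whatever we prove for $F$ holds for $F'$ with the groups interchanged.

Being a direct summand of $N:=kG\otimes_{kP}kG'$, the bimodule $M$ is
projective on either side. Hence $F$ and $F'$ are exact. Since group algebras
are symmetric, $\Hom_{kG'}(M,-)\cong F'$ and $\Hom_{kG}(M^*,-)\cong F$. Thus
$F'$ is both right and left adjoint to~$F$.

\begin{proof}[Proof of Theorem~\ref{trivial}]
Identify $\overline N:=k_G\otimes_{kG}N$ with the permutation module
$k[P\backslash G']$. The natural map $\pi\colon N\to\overline N$ sends
$g\otimes g'$ to $Pg'$. It is $P$-equivariant when $u\in P$ acts on $N$ by
$x\mapsto u^{-1}xu$. We claim that the algebra homomorphism
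\[
 \rho\colon\End_{k[G\times G']}(N)\longrightarrow\End_{kG'}(\overline N),
 \qquad f\longmapsto\mathrm{id}\otimes f,
\]
is surjective. Evaluation at $1\otimes1$ and at the coset $P$ identifies these
two algebras with the spaces of $P$-fixed points of $N$ and $\overline N$, and
it identifies $\rho$ with the restriction of $\pi$. So we must lift the sum of
the $P$-orbit of any coset $Pg'$ to a fixed point of~$N$.

The stabiliser of $Pg'$ in $P$ is $R:=P\cap g'^{-1}Pg'$. As the fusion systems
agree, there is $g\in G$ with $grg^{-1}=g'rg'^{-1}\in P$ for all $r\in R$.
Then $x:=g^{-1}\otimes g'$ is fixed by $R$, because
\[
 xr=g^{-1}\otimes(g'rg'^{-1})g'=g^{-1}(grg^{-1})\otimes g'=rx .
\]
Hence the $P$-orbit of $x$ has at most $|P:R|$ elements. It is mapped by $\pi$
onto the $P$-orbit of $Pg'$, and therefore bijectively. So $\pi$ maps the one
orbit sum to the other, which proves the claim.

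Write $M=e(N)$ for a primitive idempotent $e$ of
$E:=\End_{k[G\times G']}(N)$. Then $F(k_G)=\rho(e)(\overline N)$. By the
claim, its endomorphism algebra is $\rho(eEe)$, a quotient of the local
algebra $eEe$. Moreover $F(k_G)$ has a trivial quotient, since $M$ has one.
Thus $F(k_G)$ is an indecomposable summand of $k_P{\uparrow}^{G'}$ with a
trivial quotient, and so it is $\Sc(G',P)\cong k_{G'}$.
\end{proof}

The next lemma is the Mackey computation from the proof of
\cite[Lemma~3.4(b)]{KL20}.

\begin{Lemma}\label{vertices}
For $R\leq P$, the module $F(\Sc(G,R))$ is a relatively $R$-projective
$p$-permutation module.
\end{Lemma}

\begin{proof}
It is a direct summand of
\[
 k_R{\uparrow}^G\otimes_{kG}N\cong k_R{\uparrow}^G{\downarrow}_P{\uparrow}^{G'}
 \cong\bigoplus_{g\in[R\backslash G/P]}k_{g^{-1}Rg\,\cap P}{\uparrow}^{G'}.
\]
Each $g^{-1}Rg\cap P$ is conjugate to a subgroup of $R$ in $G$, and hence also
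in $G'$, since the fusion systems agree.
\end{proof}

The following socle argument is due to Linckelmann \cite[\S2]{Lin96a}. It does
not require $M$ to induce a stable equivalence.

\begin{Lemma}\label{noproj}
If $P\neq1$ and $V$ is a semisimple $kG$-module, then $F(V)$ has no non-zero
projective direct summand.
\end{Lemma}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be the socles of $kG$ and $kG'$ (left and right
socles coincide). Then $\Sigma\otimes_k\Sigma'$ lies in the socle of
$k[G\times G']$. The socle of a self-injective algebra annihilates every
non-projective indecomposable module, and $M$ has vertex $\Delta P\neq1$.
Hence $\Sigma M\Sigma'=0$. Since $F$ is exact, $F(\Sigma)\cong\Sigma M$. Every
simple $kG$-module is a summand of $\Sigma$, so $\Sigma'$ annihilates $F(V)$.
But $\Sigma'$ annihilates no non-zero projective module.
\end{proof}

\begin{Lemma}\label{recognise}
Let $V$ be an indecomposable $p$-permutation $B'$-module with vertex~$R$. If
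$N_{G'}(R)$ is $p$-nilpotent, then $V\cong\Sc(G',R)$.
\end{Lemma}

\begin{proof}
By (S2) and (S3), the Green correspondent of $V$ is the projective cover of
the trivial $k[N_{G'}(R)/R]$-module. The same applies to $\Sc(G',R)$.
\end{proof}

\section{Constructing Morita equivalences}\label{criterion}

Suppose that $G$ acts doubly transitively on a set $X$ whose size is divisible
by $p$, and let $Y:=kX$. Consider the complex
\begin{equation}\label{complex}
 k_G\xrightarrow{\ \iota\ }Y\xrightarrow{\ \varepsilon\ }k_G,
\end{equation}
where $\iota(1)$ is the sum of all points and $\varepsilon$ sends each point to
$1$. Its homology $\cH:=\ker\varepsilon/\operatorname{im}\iota$ is the
\emph{heart} of $Y$. By double transitivity, $\End_{kG}(Y)$ is spanned by the
identity and the square-zero map $\iota\varepsilon$. So $Y$ is indecomposable.
It is thus the Scott module of a point stabiliser, and $Y$ and $\cH$ lie in
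$B_0(kG)$.

\begin{Definition}
Let $Q$ be a $p$-subgroup of $G$. We call $(G,Q)$ \emph{admissible} if $G$ has
an action as above such that
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $Q$ is a Sylow $p$-subgroup of a point stabiliser;
\item $N_G(R)$ is $p$-nilpotent whenever $1\neq R\leq Q$;
\item $\cH$ is semisimple, and every simple $B_0(kG)$-module is a direct
summand of $k_G\oplus\cH$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{morita}
Let $G$, $G'$ and $P$ be as in Section~\ref{scott}, and let $Q\leq P$. If
$(G,Q)$ and $(G',Q)$ are admissible, then $M$ induces a splendid Morita
equivalence between $B$ and~$B'$.
\end{Proposition}

\begin{proof}
Note that $P\neq1$, as $p$ divides $|X|$. We use primes for the objects
attached to $G'$. By (A1), $Y\cong\Sc(G,Q)$ and $Y'\cong\Sc(G',Q)$. By
Theorem~\ref{trivial}, we may identify $F(k_G)=k_{G'}$ and $F'(k_{G'})=k_G$.
Let $\eta\colon\mathrm{Id}\to F'F$ be the unit of adjunction, and recall that
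every homomorphism $V\to F'(W)$ factors through $\eta_V$.

\smallskip
\emph{Step 1: $F(Y)\cong\Sc(G',R)$ for some $R\leq Q$.}
By Lemma~\ref{vertices}, each indecomposable summand of $F(Y)$ is a
$p$-permutation $B'$-module with a vertex in $Q$. By (A2) and
Lemma~\ref{recognise}, it is projective or a Scott module. The spaces
\begin{align*}
 \Hom_{kG'}(F(Y),k_{G'})&\cong\Hom_{kG}(Y,k_G),\\
 \Hom_{kG'}(k_{G'},F(Y))&\cong\Hom_{kG}(k_G,Y)
\end{align*}
are one-dimensional. Hence, by (S1),
\[
 F(Y)=\Sc(G',R)\oplus Z,
\]
where $1\leq R\leq Q$, and $Z$ is projective with no trivial quotient and no
trivial submodule. Now apply the exact functor $F$ to \eqref{complex}. The
image of $F(\iota)$ lies in $\Sc(G',R)$, and $F(\varepsilon)$ vanishes on $Z$.
So $Z$ is a direct summand of the homology $F(\cH)$. As $\cH$ is semisimple,
Lemma~\ref{noproj} gives $Z=0$.

\smallskip
\emph{Step 2: $F(\cH)\cong\cH'$.}
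The map $\varepsilon\colon Y\to k_G=F'(k_{G'})$ factors through $F'F(Y)$. It
splits on restriction to $Q$, because $Q$ fixes a point of $X$. Thus $k_Q$,
which has vertex $Q$, is a summand of $F'F(Y){\downarrow}_Q$. But $F'F(Y)$ is
relatively $R$-projective by Step~1 and Lemma~\ref{vertices}, so Mackey's
formula gives $|Q|\leq|R|$. Therefore $R=Q$ and $F(Y)\cong Y'$. Under this
isomorphism, the non-zero maps $F(\iota)$ and $F(\varepsilon)$ are scalar
multiples of $\iota'$ and $\varepsilon'$, by (S1). Taking homology gives
$F(\cH)\cong\cH'$.

\smallskip
\emph{Step 3: $F$ is an equivalence.}
Put $T:=k_G\oplus\cH$ and $T':=k_{G'}\oplus\cH'$. We have shown that
$F(T)\cong T'$, and by symmetry $F'(T')\cong T$. An isomorphism $T\to F'(T')$
factors through $\eta_T$, so $\eta_T$ is injective. It is then bijective, since
$F'F(T)\cong T$. By (A3) and naturality, $\eta_S$ is bijective for every simple
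$B$-module $S$. As $F'F$ is exact, the five lemma and induction on length show
that $\eta_V$ is bijective for every $B$-module $V$. So $F'F\cong\mathrm{Id}$ on
$B$-modules, and by symmetry $FF'\cong\mathrm{Id}$ on $B'$-modules. The
resulting Morita equivalence is splendid because $M$ is a $p$-permutation
module.
\end{proof}

\section{The principal blocks of the groups of types (3)--(6)}\label{linear}

We now take $p=2$ and use the notation of \S\ref{dihedral}. Set
\[
 Q_3=Q_5:=\langle s\rangle,\qquad Q_4:=1,\qquad Q_6:=\langle st\rangle .
\]

\begin{Lemma}\label{admissible}
Let $G$ have type $(j)$. Then $c(G)=1$ if $j\in\{3,4\}$ and $c(G)=2$ if
$j\in\{5,6\}$, and the pair $(G,Q_j)$ is admissible.
\end{Lemma}

\begin{proof}
Let $L$ be as in the definition of type $(j)$, and put
$\widetilde G:=G\cdot\PGL_2(q)\leq\PGaL_2(q)$. Then $|\widetilde G:G|\leq2$, and
$\PGL_2(q)$ is normal of odd index in $\widetilde G$. So $\widetilde G$ has
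dihedral Sylow $2$-subgroups of order at least $8$, and its involutions lie in
$\PGL_2(q)$. Since $\PSL_2(q)$ is normal in $\widetilde G$, it follows that
$c(\widetilde G)=2$. If $j\in\{5,6\}$, then $G=\widetilde G$. If $j\in\{3,4\}$,
then the involutions of $G$ lie in $\PSL_2(q)$, so $c(G)=1$.

The groups $L$, $G$ and $\widetilde G$ act doubly transitively on the
projective line $X=\mathbb F_q\cup\{\infty\}$, which has even size.

\smallskip
(A1) The stabiliser of $\infty$ in $L$ is $U\rtimes C$, where
$U\cong(\mathbb F_q,+)$ is the group of translations and $C$ is cyclic, of
order $(q-1)/2$ for $\PSL_2(q)$ and $q-1$ for $\PGL_2(q)$. It has odd index in
the stabiliser of $\infty$ in $G$. So it suffices to show that the Sylow
$2$-subgroup $Q$ of $C$ is conjugate to $Q_j$.

If $j\in\{3,5\}$, then $|Q|=2^{n-1}$, and $\langle s\rangle$ is the only cyclic
subgroup of $P$ of this order. If $j=4$, then $Q=1$. If $j=6$, then
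$q\equiv3\pmod4$, and $Q$ is generated by the involution $x\mapsto-x$, which
lies outside $\PSL_2(q)$. As $z\in[P,P]\leq\PSL_2(q)$, this involution is not
conjugate to $z$. Hence it is conjugate to $st$.

\smallskip
(A2) If $1\neq R\leq Q_j$, then $R$ is cyclic, so $N_G(R)$ lies in the
centraliser in $\widetilde G$ of the unique involution of $R$. That centraliser
is $2$-nilpotent by (D2), and hence so is $N_G(R)$.

\smallskip
(A3) We have $kX{\downarrow}_U\cong k_U\oplus kU$. So $\cH{\downarrow}_U$ is
the sum of the $q-1$ non-trivial one-dimensional $kU$-modules, each occurring
once. The maps $x\mapsto ax$ with $a\in\mathbb F_q^\times$ permute these
summands transitively. Thus $\cH$ is a non-trivial simple
$k\widetilde G$-module, and it lies in $B_0(k\widetilde G)$, as noted after
\eqref{complex}. By (D2), $k_{\widetilde G}$ and $\cH$ are the only simple
modules of this block.

Since $G$ is normal in $\widetilde G$, Clifford's theorem shows that
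$\cH{\downarrow}_G$ is semisimple. Since $B_0(k\widetilde G)$ covers $B_0(kG)$,
each simple $B_0(kG)$-module occurs in the restriction of a simple
$B_0(k\widetilde G)$-module \cite[Theorem~9.4]{Nav98}, and hence in
$k_G\oplus\cH{\downarrow}_G$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ and $G'$ have the same type $(j)$, for possibly different values
of~$q$. By Lemma~\ref{admissible} and (D1), we have $\cF_P(G)=\cF_P(G')$, and
the pairs $(G,Q_j)$ and $(G',Q_j)$ are admissible. By
Proposition~\ref{morita}, $B_0(kG)$ and $B_0(kG')$ are splendidly Morita
equivalent. In particular, each of the items (3)--(6) determines a single
splendid Morita equivalence class, and this class contains the principal
blocks of all groups of the corresponding type.

By (S3) and (D3), every principal block with defect group $D_{2^n}$ therefore
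belongs to the class of one of the items (1)--(6). By (D4), different items
are not even Morita equivalent. So the item is unique, and the Morita
equivalence classes coincide with the splendid ones.
\end{proof}

\begin{Remark}
When $n=3$, the values of $q$ in items (5) and (6) give groups $G=\PSL_2(q)$
with a Klein-four Sylow $2$-subgroup $P$. The argument covers these too. All
involutions of $G$ are conjugate, so by Burnside's fusion theorem $\cF_P(G)$ is
generated by the automorphisms of $P$ of order $3$, whatever the value of $q$.
Condition (A1) holds for any $Q\leq P$ of order $2$ if $(q-1)_2=4$, and for
$Q=1$ if $(q+1)_2=4$. The proofs of (A2) and (A3) are unchanged, since they
apply (D2) only to $\widetilde G=\PGL_2(q)$. By Proposition~\ref{morita}, each
of these two families forms a single splendid Morita equivalence class, as is
also known from \cite{CEKL11}.
\end{Remark}

\end{document}
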